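\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed,cite}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\tev}{\,{\rm TeV}}
\newcommand{\gev}{\,{\rm GeV}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cP}{\mathcal{P}}
\def\epe{\varepsilon'/\varepsilon}
\def\kpn{K^+\to\pi^+\nu\bar\nu}
\def\klpn{K_L\to\pi^0\nu\bar\nu}

\begin{document}

\begin{center}
{\LARGE\bf\boldmath $\epe$ in 331 Models at One Loop}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Existing studies of $\epe$ in models with the gauge group
$SU(3)_C\times SU(3)_L\times U(1)_X$ keep only tree-level $Z'$ and $Z$ exchange.
The shift in $\epe$ is then tied to $B_{s,d}^0-\bar B^0_{s,d}$ mixing and does not exceed
$(6-8)\times10^{-4}$. We show that the same models allow much larger shifts, without
any additional field. They contain two exotic quarks of equal charge, whose mass
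splitting generates $s\to d$ transitions at one loop even if the $B$ systems are
unaffected. We derive this contribution to the electroweak penguin operator $Q_8$
for arbitrary $\beta$, $\tan\bar\beta$ and heavy masses, together with the
accompanying $\Delta F=2$ and semileptonic amplitudes. For $\beta=2/\sqrt3$,
$\tan\bar\beta=5$ and Yukawa couplings below 2 we give explicit points with shifts
of $46$, $21$ and $14$ in units of $10^{-4}$ at $M_{Z'}=3$, $7.4$ and $10\tev$.
They satisfy the constraints from $\varepsilon_K$, $\Delta M_K$ and $D^0-\bar D^0$
mixing, provided one angle and one phase lie in narrow ranges around $\pi/4$ and
$\pi/2$. A 331 model can therefore supply a shift as large as the measured $\epe$
with a $Z'$ beyond the present LHC limits. At $M_{Z'}=30\tev$ the tree and loop
terms together reach $11\times10^{-4}$ under the constraints that previously allowed
$8\times10^{-4}$.
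\end{abstract}

\tableofcontents

\section{Introduction}

It is still unknown whether the Standard Model (SM) accounts for direct CP violation
in $K\to\pi\pi$ decays. The NA48 and KTeV measurements average to
\be
(\epe)_{\rm exp}=(16.6\pm2.3)\times10^{-4},
\ee
while the SM estimates, collected recently in \cite{BBLS}, are
\be\label{SM}
10^4\,(\epe)_{\rm SM}=21.7\pm8.4~~({\rm lattice}),\qquad 14\pm5~~({\rm ChPT}),\qquad
5\pm2~~({\rm Dual~QCD}).
\ee
The last of these calls for a new physics (NP) shift $\Delta(\epe)\approx12\times10^{-4}$.
In this paper we ask whether the 331 models \cite{PP,Frampton} can produce a shift
of that size.

The answer so far has been negative. Building on \cite{BDGC,BDG}, Buras and De Fazio
\cite{BD1} found
\be\label{old}
\Delta(\epe)\lesssim6\times10^{-4}\quad(M_{Z'}=3\tev),\qquad
\Delta(\epe)\lesssim8\times10^{-4}\quad(M_{Z'}=30\tev),
\ee
and discarded the models with $\beta=\pm1/\sqrt3$ because they stay below
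$4\times10^{-4}$. Their second analysis \cite{BD2} reached $7.7\times10^{-4}$ at $3\tev$
for the inclusive value of $|V_{ub}|$, and about $7\times10^{-4}$ at $10\tev$. The room
for NP in meson mixing has since decreased \cite{BD3}, and (\ref{old}) is the result
quoted in the recent review \cite{Addicted}.

All these numbers come from tree-level exchange. At that order the $\bar sdZ'$ coupling
is proportional to the product of the $\bar bdZ'$ and $\bar bsZ'$ couplings, and it is
this relation that limits $\epe$. But the two quark generations that transform alike
under $SU(3)_L$ come with two heavy quarks $D_1$ and $D_2$, whose mass matrix is an
independent source of flavour violation. It acts only through loops. The resulting
$Z'$ penguin, however, grows with the square of the heavy quark masses, as the $Z$
penguin of the SM grows with $m_t^2$, and it carries no small mixing angle.

Our results are the following.
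\begin{itemize}
\item We obtain the one-loop contribution of $D_{1,2}$ to $\epe$, eq.~(\ref{final}).
It is expressed through the Inami--Lim functions and one further box function, which
we calculate.
\item We give the corresponding $\Delta F=2$ amplitude, eq.~(\ref{DF2}), including its
interference with the tree-level coupling.
\item We exhibit allowed points that exceed both values in (\ref{old}), the first by a
factor of more than seven. We use the hadronic input of \cite{BD1}, and add the constraint
from charm mixing, which was not imposed there.
\end{itemize}

Several ingredients are known. Boxes with exotic quarks were studied for meson mass
differences in models with $|\beta|=\sqrt3$ in \cite{PT,CP}. Penguins of the present
type were calculated for leptons in the simplest little Higgs model \cite{AIJ}, and
matching formulae for generic theories are given in \cite{BG,BBGM}. Mirror quarks play
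a similar role for $\epe$ in the Littlest Higgs model with T-parity \cite{BBR}. That an
imaginary $\bar sd$ coupling avoids $\varepsilon_K$ and lowers $\Delta M_K$ is explained in
\cite{Blanke,BD1,Patterns}, and the $SU(2)_L$ link between $K$ and $D$ mesons in
\cite{BGNP,GKLP}. We are not aware of an earlier calculation of the exotic quark
contribution to $\epe$ in 331 models.

Section~\ref{sec:2} contains the derivation of the formula for $\epe$.
Section~\ref{sec:3} treats the constraints, the size of the shift and rare $K$ decays.
In Section~\ref{sec:4} we combine tree and loop effects for a very heavy $Z'$, and
Section~\ref{sec:5} is a summary. No parameter scan is involved: the numerical results
follow from inserting the stated points into the formulae.

\boldmath
\section{One-Loop Formula for $\epe$ in 331 Models}\label{sec:2}
\unboldmath
\subsection{Preliminaries}

The hypercharge is $Y=\beta T_8+X$. We use the fermion representation $F_1$ of
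\cite{BDG}, with two quark triplets $(u_a,d_a,D_a)_L$, $a=1,2$, and with the third
quark generation and the leptons in antitriplets. This loses no generality, because
$F_2$ is equivalent to $F_1$ with $\beta\to-\beta$ and $\tan\bar\beta\to\cot\bar\beta$
\cite{HN}. The scalar triplets $\eta$, $\rho$, $\chi$ have vacuum expectation values
$v_{\eta,\rho,\chi}/\sqrt2$ in their first, second and third components, respectively,
and $\tan\bar\beta=v_\rho/v_\eta$. We work to order $1/v_\chi^2$.

Two assumptions are shared with \cite{BD1}. Exotic and ordinary quarks do not mix; this
is automatic for $\beta=\pm2/\sqrt3$ and is ensured by a discrete symmetry for
$\beta=\pm1/\sqrt3$. Effects of the additional scalars that proceed through the Yukawa
couplings of ordinary quarks are neglected; we take the second Higgs doublet to have
a mass of order $v_\chi$.

With $g$ the $SU(2)_L$ coupling and $t_W=\tan\theta_W$, the $Z'$ couples with strength
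$M_{Z'}/v_\chi$ to the charge
\be\label{z}
z=-\sqrt3\,T_8+b\,Y,\qquad b=\sqrt3\,\beta\,t_W^2,\qquad
M_{Z'}=\frac{g\,v_\chi}{\sqrt{3(1-\beta^2t_W^2)}}\,.
\ee
Let $V_\mu$ be the gauge boson that connects the second and third components of a
triplet. Its mass is $M=gv_\chi/2$ and its Goldstone boson is $\phi=\chi_2$. We choose
the two triplets so that the $D_a$ are mass eigenstates, with masses
$m_a=y_av_\chi/\sqrt2$ and hypercharge $Y_D=1/6-\sqrt3\beta/2$. Then
\be\label{L}
\mathcal L\supset\frac{g}{\sqrt2}\sum_{i=d,s,b}\,\sum_{a=1,2}U_{ia}
\left[\bar d_i\gamma^\mu P_LD_a\,V_\mu-\frac{m_a}{M}\,\bar d_iP_RD_a\,\phi\right]+{\rm h.c.}
\ee
Here $U$ is the unitary $3\times3$ matrix that relates the three quark multiplets to
the down-quark mass eigenstates, with the CKM matrix in its standard phase convention.
We define
\be\label{Plam}
P^{ij}=U_{i3}U_{j3}^*,\qquad
\lambda^{ij}=\frac12\left(U_{i1}U_{j1}^*-U_{i2}U_{j2}^*\right),\qquad
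x_a=\frac{m_a^2}{M^2}=\frac{2y_a^2}{g^2},\qquad\kappa=\frac{g^2}{16\pi^2}\,.
\ee
For up-type quarks $U$ is replaced by $V_{\rm CKM}U$.

The charge $z$ of the third quark doublet exceeds that of the other two by one. The
tree-level coupling is therefore $\Delta_L^{ij}(Z')=(M_{Z'}/v_\chi)P^{ij}$, and the third
column of $U$ holds the four parameters $\tilde s_{13},\tilde s_{23},\delta_1,\delta_2$
of \cite{BD1}. The first two columns contain one more angle and one more phase, which
do not appear at tree level.

Unitarity gives $U_{i1}U_{j1}^*=\lambda^{ij}-P^{ij}/2$ and
$U_{i2}U_{j2}^*=-\lambda^{ij}-P^{ij}/2$ for $i\ne j$. For any loop function $F$ we thus have
\be
\sum_{a=1,2}U_{ia}U_{ja}^*F(x_a)=\lambda^{ij}\,\delta F+\mathcal O(P^{ij}),\qquad
\delta F\equiv F(x_1)-F(x_2).
\ee
Loop terms proportional to $P^{ij}$, among them those of the third exotic quark, are
radiative corrections to the tree amplitude, and we drop them. Terms in $F$ that do not
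depend on $x$ can then be ignored.

For a light field $\psi$ let $J^\mu_\psi$ be its current: $\bar\psi\gamma^\mu\psi$ for a
chiral fermion and $i\psi^*\overleftrightarrow{D}^\mu\psi$ for a scalar. At the heavy scale
we write
\be\label{cpsi}
\mathcal H_{\rm eff}=\sum_\psi\frac{c_\psi}{v_\chi^2}\,(\bar s\gamma_\mu P_Ld)\,J_\psi^\mu,
\qquad c_\psi=z_\psi P^{sd}+2\kappa\,\lambda^{sd}\,\delta F_\psi\,.
\ee
For $\epe$ we need $F_\psi$ for the right-handed quarks and for the neutral Higgs field.

The interaction (\ref{L}) is that of the SM with $(t,W,v)$ replaced by $(D_a,V,v_\chi)$.
We can therefore use the SM functions in the 't~Hooft--Feynman gauge \cite{IL,BBH}:
\begin{align}
B_0&=\frac14\left[\frac{x}{1-x}+\frac{x\ln x}{(1-x)^2}\right],\qquad
C_0=\frac x8\left[\frac{x-6}{x-1}+\frac{3x+2}{(x-1)^2}\ln x\right],\\
E_0&=-\frac23\ln x+\frac{x^2(15-16x+4x^2)}{6(1-x)^4}\ln x+\frac{x(18-11x-x^2)}{12(1-x)^3}\,,\\
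D_V&\equiv D_0-\frac23E_0=\frac{x(7x^2-x-12)}{12(1-x)^3}-\frac{x^2(x^2-10x+12)}{6(1-x)^4}\ln x\,.
\label{DV}
\end{align}
The functions $E_0$, $X_0=C_0-4B_0$, $Y_0=C_0-B_0$ and $Z_0=C_0+D_0/4$ are gauge
independent \cite{BBH}. So is
\be
\tilde Z\equiv C_0+\frac14D_V=Z_0-\frac16E_0\,.
\ee

\boldmath
\subsection{$Z'$ and Hypercharge Penguins}
\unboldmath

Consider the one-loop $\bar sd$ vertex of any neutral gauge boson, and let $A$ be the
charge to which it couples. Gauge invariance fixes the charges of $V$, $\phi$ and
$\chi_3$ in terms of $A(d_L)$, $A(D_L)$ and $A(D_R)$. Every diagram contains exactly one
vertex of the external boson. The amplitude is thus linear in these three numbers, and
its coefficients are the same functions of $x$ as in the SM.

If $A(D_L)=A(D_R)$, the charge is not broken by $v_\chi$ and the vertex vanishes at zero
momentum transfer. In general the vertex at $q^2=0$ is therefore proportional to
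$A(D_L)-A(D_R)$. For the $Z$ boson of the SM this difference is $1/2$, and the induced
charge of the current $\bar s\gamma_\mu P_Ld$ is $2\kappa V_{ts}^*V_{td}C_0(x_t)$.
For the $Z'$, eq.~(\ref{z}) gives $z(D_L)-z(D_R)=1$. Hence the $Z'$ penguin amounts to
\be\label{Zp}
P^{sd}\;\to\;P^{sd}+4\kappa\,\lambda^{sd}\,\delta C_0\,.
\ee
For large $x_a$ the added term is $\lambda^{sd}(y_1^2-y_2^2)/(16\pi^2)$, which does not
vanish as $v_\chi\to\infty$.

For the unbroken charges $A=Y$ and $A=T_3$ the vertex starts at order $q^2$ and cancels
the pole of the propagator. It is linear in $A(D)$ and $A(D)-A(d_L)$. The gluon penguin
of the SM fixes the coefficient of the first to be $E_0$. The photon penguin, for which
the two numbers are $2/3$ and $1$, then fixes the coefficient of the second to be $D_V$.
Indeed, (\ref{DV}) is the known photon form factor of a heavy neutrino \cite{IP}.
A massless boson with coupling $g_A$ thus contributes
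\be\label{gam}
F_\psi\supset-\frac{g_A^2}{g^2}\,A(\psi)\Big\{A(D)\,E_0+\big[A(D)-A(d_L)\big]D_V\Big\}.
\ee

We have $Y(D)-Y(d_L)=-\sqrt3\beta/2$, $T_3(D)=0$ and $T_3(D)-T_3(d_L)=1/2$. Adding the
term $2z_\psi C_0$ from (\ref{Zp}) to the two terms (\ref{gam}), we find
\be\label{peng}
F_\psi^{\rm peng}=Y(\psi)\,F_Y-2\sqrt3\,T_8(\psi)\,C_0-\frac12T_3(\psi)\,D_V,
\ee
where
\be\label{FY}
F_Y(x)=2b\,\tilde Z(x)-t_W^2Y_D\,E_0(x).
\ee

The right-handed light quarks are $SU(3)_L$ singlets with negligible Yukawa couplings,
so they have no box diagrams. Their hypercharge equals their electric charge $e_q$, and
\be\label{cY}
c_{q_R}=e_q\,c_Y,\qquad c_Y=b\,P^{sd}+2\kappa\,\lambda^{sd}\,\delta F_Y .
\ee
The $Z'$ and hypercharge penguins are separately gauge dependent. That they combine into
$\tilde Z$ for every $\beta$ checks their relative sign and normalization.

\boldmath
\subsection{$Z$ Contribution}
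\unboldmath

The neutral component $h$ of the light doublet enters the triplets as
$\rho_2=h\sin\bar\beta$ and $\eta_1=h^*\cos\bar\beta$. It has $Y=1/2$, $T_3=-1/2$ and
the mean value $\sqrt3\,T_8=\sin^2\bar\beta-1/2$, so that
\be
z_h=\tfrac12\,(b+\cos2\bar\beta).
\ee
The penguin part of $F_h$ follows from (\ref{peng}).

In addition there are boxes, because $V$ connects $\rho_2$ to the heavy scalar
$N=\rho_3$. The relevant couplings are
\be\label{hN}
\mathcal L\supset\frac{g}{\sqrt2}\sin\bar\beta\left[\,iV_\mu\,(h^*\partial^\mu N-N\partial^\mu h^*)
-\frac{m_N^2}{M}\,\phi\,h^*N\right]+{\rm h.c.}
\ee
The second term comes from the part
$\lambda_\rho|\chi^\dagger\rho|^2-(f\epsilon^{ijk}\eta_i\rho_j\chi_k+{\rm h.c.})$ of the
potential. At the minimum one has $m_N^2=\lambda_\rho v_\chi^2/2+fv_\chi\cot\bar\beta/\sqrt2$.
The coefficient of $\phi h^*N$ in the potential is
$\lambda_\rho v_\chi\sin\bar\beta/\sqrt2+f\cos\bar\beta=\sqrt2\,m_N^2\sin\bar\beta/v_\chi$,
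as stated. The potential therefore enters only through $w=m_N^2/M^2$.

We match the amplitude for $d(0)\,h(p)\to s(0)\,h(p)$ at first order in $p$. Diagrams with
a $VV^*|h|^2$ or $|\phi|^2|h|^2$ vertex, or with exchange of the radial mode of $\chi$,
do not depend on $p$ and do not contribute. In units $M=1$, without the factor
$U_{sa}U_{da}^*$, and with $K=2p+\ell$, the four boxes give
\be\label{box}
i\mathcal M=\frac{g^4}{4}\sin^2\bar\beta\int\!\frac{d^4\ell}{(2\pi)^4}\,
\frac{\bar u_s\left[\slashed K\slashed\ell\slashed K-2xw\,\slashed K+xw^2\,\slashed\ell\right]P_Lu_d}
{(\ell^2-1)^2\,(\ell^2-x)\,[(\ell+p)^2-w]}\,.
\ee
The three terms come from $VV$, from $V\phi$ and $\phi V$, and from $\phi\phi$ exchange.
To first order in $p$ the bracket in the numerator is
$\slashed\ell\,(\ell^2-2xw+xw^2)+4\slashed p\,(\ell^2-xw)$. Expanding the last
denominator, averaging over directions and setting $\ell^2=-t$, we get
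\be
\mathcal M=-\frac{g^4\sin^2\bar\beta}{64\pi^2M^2}\;I\;\bar u_s\slashed pP_Lu_d,\qquad
I=\int_0^\infty\!\frac{t\,dt}{(t+1)^2(t+x)}
\left[\frac{4(t+xw)}{t+w}-\frac{t\,(t+2xw-xw^2)}{2(t+w)^2}\right].
\ee
The operator in (\ref{cpsi}) gives $\mathcal M=-2(c_h/v_\chi^2)\,\bar u_s\slashed pP_Lu_d$,
so the boxes add $\sin^2\bar\beta\,I/4$ to $F_h$. The square bracket in $I$ is linear in
$x$. Replacing $x$ by $-t$ inside it changes $I$ only by an $x$-independent term. Thus
$I/8$ may be replaced by
\be\label{Bh}
B_h(x,w)=\frac1{16}\int_0^\infty\!dt\,\frac{t\,\zeta\,(8-\zeta)}{(t+1)^2(t+x)}\,,\qquad
\zeta=\frac{(1-w)\,t}{t+w}\,.
\ee
In particular $B_h(x,1)=0$, and $B_h(x,0)=\frac74B_0(x)$ up to a constant. Adding the
penguins we obtain
\be\label{Fh}
F_h=\frac12F_Y+\tilde Z-2\sin^2\bar\beta\;Y_h,\qquad Y_h(x,w)=C_0(x)-B_h(x,w).
\ee

The new function $Y_h$ is gauge independent. In an $R_\xi$ gauge the $\xi$-dependent
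part of a $V$ propagator is proportional to $\ell_\mu\ell_\nu$. It produces the factor
$(\slashed\ell-m_a)+m_a$ on the quark line and $[(\ell+p)^2-m_N^2]+m_N^2$ on the scalar
line. The product $m_am_N^2$ cancels against Goldstone exchange. The term
$(\slashed\ell-m_a)m_N^2$ removes the $D_a$ propagator, and is either independent of $m_a$
or zero by chirality. The rest removes the $N$ propagator and leaves the current
$J_h^\mu$, exactly as it leaves the lepton current in the SM box $B_0$. Hence $C_0-B_h$
has the same gauge dependence as $Y_0=C_0-B_0$, which is none.

Setting $h=v/\sqrt2$ in (\ref{cpsi}) now gives the flavour violating $Z$ coupling
\be\label{ch}
\Delta_L^{sd}(Z)=\frac{g}{2c_W}\frac{v^2}{v_\chi^2}\,c_h,\qquad
c_h=z_hP^{sd}+2\kappa\,\lambda^{sd}\,\delta F_h .
\ee
Its first term reproduces the $Z-Z'$ mixing found in \cite{BDG}.

\subsection{Final Formula}

Since $Q_7=6\,(\bar s\gamma_\mu P_Ld)\sum_qe_q(\bar q\gamma^\mu P_Rq)$, eq.~(\ref{cY})
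gives $C_7=c_Y/(6v_\chi^2)$ at the heavy scale. The exchange of the $Z$ adds
$C_7=-2s_W^2c_h/(6v_\chi^2)$ at $M_Z$, where $s_W^2=0.231$.

For the remaining steps we take over the results of \cite{BD1}, so that the comparison
is direct. QCD evolution turns the two coefficients into $C_8(m_c)$ with the factors
$1.35\,r$ and $0.76$. Here $r=1.00,\,1.08,\,1.15,\,1.24,\,1.36$ for
$M_{Z'}=3,\,6,\,10,\,20,\,50\tev$, and we interpolate in $\ln M_{Z'}$. For
$B_8^{(3/2)}=0.76$,
\be
\Delta(\epe)=\frac{\omega\,\langle Q_8\rangle_2}{\sqrt2\,|\varepsilon_K|\,{\rm Re}A_2}\,
{\rm Im}\,C_8(m_c)=766\tev^2\;{\rm Im}\,C_8(m_c).
\ee
We arrive at
\be\label{final}
\boxed{\;\Delta(\epe)=\left[\frac{1\tev}{v_\chi}\right]^2
\Big(\mathcal A\;{\rm Im}P^{sd}+2\kappa\,\mathcal G\;{\rm Im}\lambda^{sd}\Big)\;}
\ee
with
\be
\mathcal A=172\,r\,b-45\,z_h,\qquad \mathcal G=172\,r\,\delta F_Y-45\,\delta F_h .
\ee
The first term in (\ref{final}) is the result of \cite{BD1}. The second is new.

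The loops also generate $(V-A)\otimes(V-A)$ and QCD penguin operators. Their weights in
the master formula of \cite{Master} are at most about 4, against about 125 for the
combination of $(V-A)\otimes(V+A)$ operators in $Q_7$, if they are purely left-handed.
The QCD penguins do not enter $A_2$ and are proportional to the small quantity
$\delta E_0$. As in \cite{BD1}, we omit both.

\boldmath
\section{Implications of Exotic Quark Loops for $\epe$}\label{sec:3}
\subsection{$\Delta F=2$ Constraints}
\unboldmath

We write the NP part of each mixing Hamiltonian as
$\cP^{ij}(\bar q_i\gamma_\mu P_Lq_j)^2/(2v_\chi^2)$. By (\ref{Zp}), $Z'$ exchange contributes
$P^2+8\kappa P\lambda\,\delta C_0$ to $\cP$ through one loop. The boxes with $D_{1,2}$ are those
of the SM and contribute $\kappa\sum_{a,a'}U_{ia}U_{ja}^*U_{ia'}U_{ja'}^*\,S(x_a,x_{a'})$, where
\cite{IL}
\be
S(x,y)=\int_0^\infty\!dt\,\frac{t\,[\,t\,(1+xy/4)+2xy\,]}{(t+1)^2(t+x)(t+y)}\,,\qquad
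S(x,x)=S_0(x)+8B_0(x)+1,
\ee
and $S_0$ is the usual $\Delta F=2$ function. There is no mixed box with the third exotic
quark, which couples to a given light quark through a different gauge boson. Dropping
$\mathcal O(\kappa P^2)$, the boxes give
$\kappa\lambda^2\Sigma-\kappa\lambda P\,\delta(S_0+8B_0)$. The sum is
\be\label{DF2}
\cP^{ij}=(P^{ij})^2+\kappa\,\Gamma\,P^{ij}\lambda^{ij}+\kappa\,\Sigma\,(\lambda^{ij})^2,\qquad
\Gamma=\delta(8Y_0-S_0),
\ee
where $\Sigma=S(x_1,x_1)+S(x_2,x_2)-2S(x_1,x_2)$, that is
\be\label{Sig}
\Sigma=(x_1-x_2)^2\int_0^\infty\!dt\,\frac{t^2\,(1+2t+t^2/4)}{(t+1)^2(t+x_1)^2(t+x_2)^2}\;\ge0 .
\ee
Once more only gauge independent functions remain.

From here on $v_\chi$ is given in TeV. The formulae of \cite{BD1} for kaons become
\be\label{K}
R_K\equiv\frac{(\Delta M_K)^{\rm NP}}{(\Delta M_K)_{\rm exp}}
=4.76\times10^5\,\frac{{\rm Re}\,\cP^{sd}}{v_\chi^2}\,,\qquad
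|\Delta\varepsilon_K|=1.58\times10^5\,\frac{|{\rm Im}\,\cP^{sd}|}{v_\chi^2}\,,
\ee
and we adopt the ranges used there, $|R_K|\le0.30$ and
$1.60\le10^3|\varepsilon_K|\le2.50$.

The $B_q$ mixing amplitudes are proportional to
\be\label{B}
A_q=(V_{tb}^*V_{tq})^2+9.2\,\frac{\cP^{bq}}{v_\chi^2}\,.
\ee
The coefficient is $4\tilde r/[g_{\rm SM}^2S_0(x_t)]$, with
$g_{\rm SM}^2=g^4/(16\pi^2M_W^2)=0.178\tev^{-2}$, $S_0(x_t)=2.31$ and the QCD factor
$\tilde r=0.95$.

For charm we use the lattice matrix element $\langle O_1\rangle=0.0805\gev^4$ at $3\gev$
\cite{FNAL} and the leading order evolution factor $0.72$. This gives
\be\label{D}
x_{12}^{\rm NP}\equiv\frac{2M_{12}^{\rm NP}}{\Gamma_D}=9.7\times10^3\,\frac{\cP^{uc}}{v_\chi^2}\,.
\ee
The fit in \cite{charm} finds $x_{12}=(4.01\pm0.43)\times10^{-3}$ and the phase
$\phi_2^M=(0.13\pm0.70)^\circ$. The SM part of $x_{12}$ cannot be calculated reliably. We
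require that NP does not exceed the measured value and respects the $2\sigma$ error of
the phase:
\be\label{Dcon}
|x_{12}^{\rm NP}|\le4.0\times10^{-3},\qquad|{\rm Im}\,x_{12}^{\rm NP}|\le1\times10^{-4}.
\ee

These formulae show the origin of (\ref{old}), identified in \cite{BD1}. Let $h_q$ be the
modulus of the ratio of the NP and SM terms in (\ref{B}). Since
$|P^{sd}|=|P^{bd}P^{bs}|/P^{bb}$, at tree level
\be\label{ceiling}
|\Delta(\epe)|\le\frac{|\mathcal A|\,|V_{td}V_{ts}|}{9.2\,P^{bb}}\sqrt{h_dh_s}
\approx4.6\times10^{-3}\sqrt{h_dh_s}\,.
\ee
The number refers to $\beta=2/\sqrt3$, $\tan\bar\beta=1$, $M_{Z'}\approx7\tev$ and $P^{bb}\approx1$.
A shift of $12\times10^{-4}$ would need $\sqrt{h_dh_s}\ge0.26$. No such relation restricts
$\lambda^{sd}$.

\boldmath
\subsection{Predictions for $\epe$}
\unboldmath

To isolate the new effect we switch off all tree-level flavour violation among down
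quarks:
\be\label{U}
U=\begin{pmatrix}\cos\theta&-\sin\theta\,e^{-i\varphi}&0\\
\sin\theta\,e^{i\varphi}&\cos\theta&0\\0&0&1\end{pmatrix},\qquad
\lambda^{sd}=\frac12\sin2\theta\,e^{i\varphi}.
\ee
Then $P^{sd}=P^{bq}=\lambda^{bq}=0$, so that $B_{s,d}$ mixing and rare $B$ decays keep
their SM values. We further choose
\be\label{point}
\theta=\frac\pi4,\qquad\varphi=\pm\frac\pi2,
\ee
with the sign of $\varphi$ equal to that of $\beta$ in order to enhance $\epe$.

Now $\lambda^{sd}=\pm i/2$, so $\cP^{sd}$ is real and $\varepsilon_K$ is unchanged. In the charm
sector $\lambda^{uc}=\pm\frac i2(V_{us}V_{cd}^*-V_{ud}V_{cs}^*)$ equals $\mp i/2$ to one part in
$10^3$, and $P^{uc}=V_{ub}V_{cb}^*$ is tiny. We set $g=0.63$ and $t_W^2=0.34$ at the heavy
scale; both are accurate to about $4\%$ or better between $3$ and $30\tev$. Then
$\kappa=2.51\times10^{-3}$ and
\be\label{RK}
\Delta(\epe)=\frac{\kappa\,|\mathcal G|}{v_\chi^2}\,,\qquad
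R_K=-299\,\frac{\Sigma}{v_\chi^2}\,,\qquad|x_{12}^{\rm NP}|\simeq0.020\,|R_K| .
\ee
Charm mixing thus requires $|R_K|\le0.20$, which is stronger than the kaon constraint.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c|c|c|c||c|c|c|c||c|c|c|}
\hline
$M_{Z'}$&$v_\chi$&$r$&$(x_1,x_2)$&$\delta C_0$&$\delta\tilde Z$&$\delta E_0$&$\Sigma$&$R_K$&
\multicolumn{2}{c|}{$10^4\Delta(\epe)$}\\
(TeV)&(TeV)&&&&&&&&$\tan\bar\beta=1$&$5$\\
\hline
3&6.1&1.00&$(20,18)$&0.280&0.274&$-0.005$&0.0200&$-0.16$&38&46\\
7.4&15&1.11&$(20,15)$&0.705&0.690&$-0.015$&0.138&$-0.18$&18&21\\
10&20.3&1.15&$(20,14)$&0.849&0.830&$-0.019$&0.205&$-0.15$&12&14\\
15&30.5&1.20&$(20,11)$&1.287&1.254&$-0.035$&0.520&$-0.17$&8.5&9.9\\
30&61&1.29&$(20,5)$&2.216&2.139&$-0.114$&2.009&$-0.16$&3.9&4.5\\
\hline
7.4&15&1.11&$(5,3)$&0.342&0.313&$-0.079$&0.128&$-0.17$&7.7&9.3\\
\hline
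\end{tabular}
\caption{\it The shift in $\epe$ from loops alone at the point (\ref{point}), for
$\beta=2/\sqrt3$ ($b=0.68$, $Y_D=-5/6$) and $m_N=M$. The values $x_1=20$ and $x_1=5$ correspond
to $y_1=1.99$ and $y_1=1.00$. The last column is the model M8 of \cite{BD1}.}
\label{tab:1}
\end{table}

Table~\ref{tab:1} lists the loop functions and the results. All its rows satisfy both
conditions in (\ref{Dcon}). The imaginary part of $x_{12}^{\rm NP}$ arises from $P^{uc}$ and
is largest in the first row, where $\Gamma=1.64$ and
$|{\rm Im}\,x_{12}^{\rm NP}|\approx3\times10^{-5}$.

As an example, take the second row with $\tan\bar\beta=1$. Here $M=4.7\tev$, $m_1=21\tev$ and
$m_2=18\tev$. Eqs.~(\ref{FY}) and (\ref{Fh}) give $\delta F_Y=0.934$ and $\delta F_h=0.451$. Hence
$\mathcal G=158$ and $\Delta(\epe)=17.6\times10^{-4}$.

We draw the following conclusions.
\begin{itemize}
\item In M8 the shift rises from $6$ to $46\times10^{-4}$ at $3\tev$, and from $7$ to
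$14\times10^{-4}$ at $10\tev$. Any smaller value is obtained by reducing $x_1-x_2$, and the
opposite sign by reversing $\varphi$. At $3\tev$ it is therefore $\epe$ itself, and no longer
meson mixing, that limits the mass splitting at the point (\ref{point}).
\item Dilepton searches exclude a $Z'$ with SM-like couplings up to about $5\tev$
\cite{ATLAS,CMS}, so the first row serves only for comparison with \cite{BD1}. At $7.4\tev$
the shift is still as large as the measured $\epe$. The shift required by the Dual QCD
value in (\ref{SM}) is available up to $10\tev$.
\item The other values of $\beta$ work as well. With $v_\chi=15\tev$, $(x_1,x_2)=(20,15)$ and
$\tan\bar\beta=1$ we find $10^4\Delta(\epe)=17,\ 8.6,\ 8.4$ for
$\beta=-2/\sqrt3,\ 1/\sqrt3,\ -1/\sqrt3$. In the last two cases $M_{Z'}=5.8\tev$. The
requirement $\Delta(\epe)\ge4\times10^{-4}$ of \cite{BD1} thus does not select among the
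four values of $\beta$.
\end{itemize}

The dependence on the parameters is easy to understand. For $x_{1,2}\gg1$, a small
splitting and $w\lesssim1$ one has $\mathcal G\to\mathcal A\,(x_1-x_2)/4$ and
$\Sigma\to(x_1-x_2)^2/(12x_1)$. Eliminating the splitting from (\ref{RK}) gives
\be\label{scaling}
\Delta(\epe)\simeq2.8\times10^{-4}\;|\mathcal A|\;y\,\sqrt{-R_K}\,\left[\frac{1\tev}{v_\chi}\right],
\qquad y\simeq y_{1,2}.
\ee
The shift is linear in the splitting, while mixing is quadratic in it, and each carries
one loop factor. At fixed $\Delta M_K$ the suppression is therefore only the square root
of a loop factor. Eq.~(\ref{scaling}) also shows that the entries of Table~\ref{tab:1} are
attained values and not absolute maxima, since they grow with $y$.

Two qualifications are needed.
\begin{itemize}
\item The allowed region around (\ref{point}) is narrow. In the second row, (\ref{K}) gives
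$|\Delta\varepsilon_K|\simeq0.12\,|\varphi-\pi/2|$, so $\varphi$ must be within a few times $10^{-3}$
of $\pi/2$. As ${\rm Re}\,\lambda^{uc}\simeq-0.22\cos2\theta$, eq.~(\ref{Dcon}) requires
$|\cos2\theta|\lesssim0.03$. We do not offer a mechanism that selects these values. Small
neglected contributions to the two CP-odd mixing observables displace the region without
removing it.
\item For $y\approx2$ higher orders are not negligible. The expansion parameter
$3(y_1^2+y_2^2)/(16\pi^2)$ is about $0.14$. The square of the penguin (\ref{Zp}), a two-loop
effect, would raise $|R_K|$ by the fraction $16\kappa(\delta C_0)^2/\Sigma\approx0.15$. Allowing also
for the choice of the matching scale, we estimate an uncertainty of about $20\%$. Such
Yukawa couplings also do not stay perturbative up to very high scales. The last row of
Table~\ref{tab:1} shows that already $y\le1$ gives as much as (\ref{old}).
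\end{itemize}

\boldmath
\subsection{Rare $K$ Decays}
\unboldmath

The left-handed leptons have $\sqrt3\,T_8=-1/2$ and $Y=-1/2$. Charged leptons do not couple
to $V$. Neutrinos couple through $V$ to the exotic leptons. If these are light compared
with $M$, the box is the neutrino box of the SM and adds $-8B_0$ to $F_\nu$. From
(\ref{peng}),
\be
F_{\nu}=-\tfrac12F_Y-\tilde Z+2X_0,\qquad F_{\mu_L}=-\tfrac12F_Y+\tilde Z,\qquad F_{\mu_R}=-F_Y .
\ee
The exchange of the $Z$ adds $2(T_3-s_W^2Q)F_h$ to each of them. In the neutrino coupling
and in the axial muon coupling $F_Y$ and $\tilde Z$ then cancel. With
$\lambda_t=V_{ts}^*V_{td}$, the SM amplitudes are shifted by
\begin{align}
\Delta(\lambda_tX)&=\frac{1}{g_{\rm SM}^2v_\chi^2}
\left[\cos^2\bar\beta\,P^{sd}+4\kappa\lambda^{sd}\,\delta(X_0-\sin^2\bar\beta\,Y_h)\right],\\
\Delta(\lambda_tY)&=-\frac{\sin^2\bar\beta}{g_{\rm SM}^2v_\chi^2}
\left[P^{sd}+4\kappa\lambda^{sd}\,\delta Y_h\right].
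\end{align}
Neither expression depends on $\beta$. An enhancement of $\epe$, on the other hand, requires
${\rm Im}\lambda^{sd}$ to have the sign of $\beta$.

For $v_\chi=15\tev$, $(x_1,x_2)=(20,15)$, $\tan\bar\beta=1$ and $w=1$ we get
$\Delta(\lambda_tX)=\pm4.7\times10^{-5}\,i$ and $\Delta(\lambda_tY)=\mp4.4\times10^{-5}\,i$, the upper
signs holding for $\beta>0$. With ${\rm Im}\lambda_t=1.42\times10^{-4}$, $X=1.475$ and $Y=0.94$, the
rates relative to the SM are
\be
\begin{array}{c|ccc}
&\klpn&\kpn&(K_S\to\mu^+\mu^-)_{\rm SD}\\\hline
\beta>0&1.5&1.04&0.45\\
\beta<0&0.6&0.97&1.8
\end{array}
\ee
where SD denotes the short-distance part. The charged mode stays well within the NA62
result $(9.6^{+1.9}_{-1.8})\times10^{-11}$ quoted in \cite{BBLS}. The two neutral modes would
reveal the sign of $\beta$.

\boldmath
\section{$Z'$ Far Beyond the LHC}\label{sec:4}
\unboldmath

By (\ref{scaling}) the allowed loop effect falls as $1/M_{Z'}$, whereas the tree-level limit
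(\ref{ceiling}) is nearly constant. At $30\tev$ the loops alone give less than (\ref{old}),
and the question is whether the two terms can add. We answer it with an explicit point.

For a direct comparison we use the input of \cite{BD1}: $|V_{us}|=0.2253$, $|V_{cb}|=0.042$,
$|V_{ub}|=0.0036$ and $\gamma=70^\circ$. The SM values are then $\Delta M_d=0.558/{\rm ps}$,
$\Delta M_s=18.45/{\rm ps}$ and $|\varepsilon_K|=2.14\times10^{-3}$. We take the fifth row of
Table~\ref{tab:1}, for which $\Gamma=12.9$, and
\be
U={\rm diag}\big(e^{i115^\circ},e^{i205^\circ},1\big)\,
\big(\,e_1\cos\theta+e_2\sin\theta,\;\;e_2\cos\theta-e_1\sin\theta,\;\;n\,\big).
\ee
The columns are built from the orthonormal vectors
\be
n=\big(0.07,\;0.24,\;\sqrt{15}/4\big),\qquad e_1=(0.96,\,-0.28,\,0),\qquad e_2=n\times e_1,
\ee
with $\cos2\theta=-0.2$ and $\sin2\theta>0$. Eqs.~(\ref{Plam}) and (\ref{DF2}) give the entries of
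Table~\ref{tab:2}.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||c|c|c|}
\hline
$ij$&$P^{ij}$&$\lambda^{ij}$&$\cP^{ij}$\\
\hline
$sd$&$0.0168\,i$&$0.452\,i$&$-1.56\times10^{-3}$\\
$bd$&$0.0678\,e^{-i115^\circ}$&$-0.124\,e^{-i115^\circ}$&$-4.40\times10^{-3}\,e^{-i50^\circ}$\\
$bs$&$0.2324\,e^{-i205^\circ}$&$0.011\,e^{-i205^\circ}$&$5.41\times10^{-2}\,e^{-i50^\circ}$\\
$uc$&$0.00857-0.01453\,i$&$-0.074-0.456\,i$&$-1.40\times10^{-3}$\\
\hline
\end{tabular}
\caption{\it Flavour couplings for the point with $M_{Z'}=30\tev$. The imaginary part of
$\cP^{sd}$ vanishes, and that of $\cP^{uc}$ is below $10^{-5}$ in magnitude.}
\label{tab:2}
\end{table}

We insert them into (\ref{B}), using $\Delta M_q\propto|A_q|$, $S_{\psi K_S}=-\sin\arg A_d$ and
$S_{\psi\phi}=\sin\arg A_s$. With the ranges allowed in \cite{BD1} shown in brackets, we find
\begin{align}
\Delta M_d&=0.48/{\rm ps}\quad[0.46,\,0.56],&S_{\psi K_S}&=0.674\quad[0.657,\,0.725],\\
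\Delta M_s&=19.4/{\rm ps}\quad[16.0,\,19.5],&S_{\psi\phi}&=-0.02\quad[-0.055,\,0.085].
\end{align}
From (\ref{K}) and (\ref{D}), $\varepsilon_K$ keeps its SM value, $R_K=-0.20$,
$|x_{12}^{\rm NP}|=3.6\times10^{-3}$ and $|{\rm Im}\,x_{12}^{\rm NP}|<3\times10^{-5}$. All constraints
are met. Writing the tree and loop terms of (\ref{final}) separately, the shift is
\be
10^4\,\Delta(\epe)=7.1+4.1\approx11\quad({\rm M8}),\qquad
10^4\,\Delta(\epe)=6.1+3.5=9.6\quad(\tan\bar\beta=1).
\ee

The loops play a second role at this point. Without them one would have
$|{\rm Im}\,x_{12}^{\rm NP}|=6.5\times10^{-4}$, in conflict with (\ref{Dcon}). We stress that the
$B_{s,d}$ ranges used in this section date from 2015. Narrower ranges \cite{BD3} reduce
the tree term according to (\ref{ceiling}), but they have no effect on Table~\ref{tab:1}.

\section{Summary}\label{sec:5}

We have calculated the one-loop contribution of the two equally charged exotic quarks of
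331 models to $\epe$, to meson mixing and to rare $K$ decays. The central formulae are
(\ref{FY}), (\ref{Fh}), (\ref{final}) and (\ref{DF2}). They lead to these conclusions.
\begin{itemize}
\item The limit of $(6-8)\times10^{-4}$ on $\Delta(\epe)$ belongs to the tree approximation and
not to the models. The loop term is not tied to $B_{s,d}$ mixing and can be the larger one
for $M_{Z'}$ up to about $15\tev$.
\item With Yukawa couplings below 2, the model M8 reaches $46$, $21$ and $14\times10^{-4}$ at
$M_{Z'}=3$, $7.4$ and $10\tev$, with an estimated uncertainty of $20\%$. The models with
$\beta=\pm1/\sqrt3$ reach $8\times10^{-4}$ at $5.8\tev$.
\item At $30\tev$, tree and loop terms together give $11\times10^{-4}$ under the constraints of
\cite{BD1}, and also satisfy those from charm mixing.
\item These large shifts require nearly maximal mixing of the exotic quarks and a phase
very close to $\pm\pi/2$. They come with a reduction of $\Delta M_K$ by $15-20\%$ and a
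CP-conserving contribution to $D^0-\bar D^0$ mixing close to the measured value. For
$\tan\bar\beta=1$ they also imply sizeable changes in $\klpn$ and in the short-distance
part of $K_S\to\mu^+\mu^-$.
\end{itemize}
Precise SM calculations of $\epe$ and $\Delta M_K$, together with a measurement of $\klpn$,
would test this possibility.

\end{document}
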